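\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\rH}{\tilde{\mathsf{H}}}
\newcommand{\rb}{\tilde{\beta}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\rDgm}{\tilde{\mathsf{D}}\mathsf{gm}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem*{ranklemma}{Rank Lemma}
\newtheorem*{collarlemma}{Collar Lemma}
\newtheorem*{complementlemma}{Complement Lemma}
\newtheorem*{cascadelemma}{Cascade Lemma}
\newtheorem*{landwater}{Land and Water Theorem}
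\newtheorem*{generalshore}{General Shore Theorem}
\newtheorem*{euclideanshore}{Euclidean Shore Theorem}

\title{Alexander Duality for Functions by Counting:\\
       a Short Proof for Land and Water and Shore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split a sphere into two manifolds with common boundary, and restrict a perfect
Morse function to each. Edelsbrunner and Kerber showed that the two reduced
persistence diagrams are mirror images. This note gives a short proof, over any
field, that uses Alexander duality only as an equation between Betti numbers.
It also derives their two theorems about the common boundary.
\end{abstract}

{\small\noindent{\bf Keywords.} Extended persistence, Alexander duality,
Betti numbers, exact sequences.}

\section{Introduction}
\label{sec1}

Extended persistence sweeps a space twice, first upward through the sublevel
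sets of a function and then downward relative to its superlevel sets; see
\cite{CEH09,EH10}. The lifetimes of the homology classes met on the way form the
persistence diagram. Edelsbrunner and Kerber \cite{EK12} studied this diagram for
a perfect Morse function on a sphere that is divided into \emph{land}, $\bU$, and
\emph{water}, $\bV$, along a \emph{shore}, $\bM$. Their Land and Water Theorem
states that reflection turns the reduced diagram of the land into that of the
water. Their General and Euclidean Shore Theorems then describe the diagram of
the shore.

Alexander duality matches the homology groups of land and water one at a time.
The difficulty is to match the maps between them as well. In \cite{EK12}, this is
done by building intersection pairings for each sweep, reconciling them where the
sweeps meet, and converting them into compatible isomorphisms by a block
decomposition. The pairings are worked out for coefficients in $\mathbb{Z}_2$. We
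replace all of this by two observations.
\begin{itemize}
\item Taking homology relative to a superlevel set has the same effect as adding
  the superlevel set of the entire sphere, which is a ball. The two sweeps thus
  become one growing family of subsets of the sphere. By De Morgan's laws, the
  family for the water consists of the complements of the family for the land.
\item The ranks of the maps induced by an inclusion are determined by the Betti
  numbers of the two spaces and of the pair. It is therefore enough to know that
  duality preserves these numbers. We never choose a duality isomorphism, and we
  do not assume that one is natural.
\end{itemize}

Both observations have precedents. Attaching a cone to the superlevel set goes
back to \cite{CEH09}, and the union with a ball occurs in \cite{EK12} as an
intermediate step in the construction of the pairings. Reading ranks off an exact
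sequence is the classical argument for the Morse inequalities; see
\cite{BP17,BDD10} for its use in persistence. Duality between complementary
filtrations is known in ordinary persistence, where it is obtained from dual cell
complexes or from naturality; see e.g.\ \cite{BGHMR21,LR25}. Our contribution is
to reduce the extended case to a pair of such filtrations and to settle it by
counting. Among other approaches, Kali\v{s}nik \cite{Kal13} proves a counterpart
of the Land and Water Theorem for level set zigzags, using duality isomorphisms
for slices and level sets. Turner, Robins and Morgan \cite{TRM22} relate land and
shore for height functions by Morse theory, and Jiang, Robins and Turner
\cite{JRT26} treat radial functions. In our discussion of the shore, the cascade
and the use of Mayer-Vietoris sequences are taken from \cite{EK12}, but no result
of that paper is assumed.

\paragraph{Outline.}
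Sections \ref{sec2} and \ref{sec3} fix the notation and prove one lemma each.
Section \ref{sec4} proves the Land and Water Theorem, and Section \ref{sec5} the
two Shore Theorems. Section \ref{sec6} closes with remarks.

\section{Homology}
\label{sec2}

We list the textbook facts we need and then carry out the count.

\paragraph{Background.}
Coefficients are in an arbitrary field. We write $\Hg_p$ and $\rH_p$ for standard
and reduced homology, $\beta_p$ and $\rb_p$ for their ranks, and we omit $p$ to
mean all dimensions. As usual, $\rb_{-1}(\emptyset) = 1$. A space is
\emph{acyclic} if its reduced homology vanishes. So as not to assume that
sublevel sets can be triangulated, we use \v{C}ech homology with compact
supports, which is ordinary homology for polyhedra and for manifolds; see
\cite[Chapters IX and X]{ES52} and \cite[Chapter 9]{Mas78}. Besides the exact
sequence of a pair, it has the following properties, in which $\bS = \bS^{n+1}$.
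\begin{itemize}
\item \emph{Excision.} If $\bX, \bY \subseteq \bS$ are both closed or both open,
  then $\Hg(\bX, \bX \cap \bY) \to \Hg(\bX \cup \bY, \bY)$ is an isomorphism.
  In particular, compact spaces and compact pairs have Mayer-Vietoris sequences.
\item \emph{Compact supports.} If $\bX$ is an increasing union of subspaces, and
  each compact subset lies in one of them, then $\Hg(\bX)$ is the direct limit of
  their homology groups.
\item \emph{Alexander duality} \cite[Section VI.8]{Bre93}. For compact sets
  $\bL \subseteq \bK \subseteq \bS$ and all integers $p$,
  \begin{equation}
    \rb_p(\bK) = \rb_{n-p}(\bS - \bK), \qquad
    \beta_p(\bK, \bL) = \beta_{n-p+1}(\bS - \bL, \bS - \bK).
    \label{eqn:duality}
  \end{equation}
\end{itemize}

\paragraph{Counting.}
Although \eqref{eqn:duality} mentions no maps, it determines their ranks.

\begin{ranklemma}
Let $\bL \subseteq \bK \subseteq \bS$ be compact sets with finite Betti numbers.
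For every $p$, the maps $\rH_p(\bL) \to \rH_p(\bK)$ and
$\rH_{n-p}(\bS - \bK) \to \rH_{n-p}(\bS - \bL)$ induced by inclusion have the same
rank.
\end{ranklemma}

\begin{proof}
Call the two ranks $r_p$ and $r'_p$. In the exact sequence of a pair, a relative
group sits between a cokernel and a kernel, so
\begin{align*}
  \beta_p(\bK, \bL)
    &= \rb_p(\bK) + \rb_{p-1}(\bL) - r_p - r_{p-1}, \\
  \beta_{n-p+1}(\bS - \bL, \bS - \bK)
    &= \rb_{n-p}(\bS - \bK) + \rb_{n-p+1}(\bS - \bL) - r'_p - r'_{p-1}.
\end{align*}
By \eqref{eqn:duality}, the Betti numbers in the two lines agree term by term.
Hence $r_p + r_{p-1} = r'_p + r'_{p-1}$. Both ranks are zero for $p \leq -2$, and
induction gives $r_p = r'_p$.
\end{proof}

\section{Persistence}
\label{sec3}

We recall the diagrams and check that they do not change when a manifold loses
its boundary.

\paragraph{Background.}
For a continuous function $g$ on $\bX$, let $\bX_t$, $\bX^t$, $\bX_{<t}$,
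$\bX^{>t}$ be the subsets on which $g \leq t$, $g \geq t$, $g < t$, $g > t$. A
function $g: \bX \to [0,1]$ on a compact space is \emph{tame} if there are
\emph{critical values} $0 = s_0 < \ldots < s_m = 1$ such that, whenever $[s,t]$
contains none of them, $\Hg(\bX_s) \to \Hg(\bX_t)$ and
$\Hg(\bX^t) \to \Hg(\bX^s)$ are isomorphisms between groups of finite
rank.\footnote{We will assume tameness only on the shore, a closed orientable
manifold. There, the condition on superlevel sets follows from that on sublevel
sets, because the second equation in \eqref{eqn:duality} holds in every closed
orientable manifold.}
Choosing $t_i$ strictly between $s_i$ and $s_{i+1}$, we get the \emph{standard
sequence}
\[
  0 \to \Hg(\bX_{t_0}) \to \ldots \to \Hg(\bX_{t_{m-1}}) \to \Hg(\bX)
    \to \Hg(\bX, \bX^{t_{m-1}}) \to \ldots \to \Hg(\bX, \bX^{t_0}) \to 0 .
\]
We number the positions between the two zeros from $0$ to $2m$. The
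\emph{reduced sequence} has $\rH$ instead of $\Hg$ at positions $0$ to $m$. The
arrows are labeled $s_0, \ldots, s_m$ in the upward sweep and $s_m, \ldots, s_0$
in the downward sweep.

In each dimension, either sequence is a direct sum of \emph{intervals}, each a
one-dimensional space that lives from some position $i$ to some position $j$; see
\cite[Chapter VII]{EH10}. An interval is recorded as a \emph{dot}, whose
coordinates are the labels of the arrows entering $i$ and leaving $j$, together
with their sweeps. The dots form the diagrams $\Dgm(g)$ and $\rDgm(g)$, and a
subscript selects one dimension.

\paragraph{Reflection.}
The \emph{reflection}, written with superscript $T$, swaps the coordinates of
every dot, swaps the two sweeps, and changes the dimension from $p$ to $n-p$. In
other words, it replaces the interval $[i,j]$ by $[2m-j, 2m-i]$. The rank of the
map from position $i$ to position $j$ counts the intervals that contain $[i,j]$,
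so the ranks determine the diagram by inclusion-exclusion. Two diagrams are
therefore reflections of each other if, for all $i \leq j$ and all $p$,
\begin{equation}
  \begin{array}{c}
  \text{the rank from $i$ to $j$ in dimension $p$ of one sequence equals} \\
  \text{the rank from $2m-j$ to $2m-i$ in dimension $n-p$ of the other.}
  \end{array}
  \label{eqn:criterion}
\end{equation}

\paragraph{Open sets.}
For an open subset of the sphere, and for the interior
$\inte \bX = \bX - \partial \bX$ of a manifold, we form the sequences at the same
values $t_i$ but with strict sublevel and superlevel sets. By Brown's theorem
\cite{Bro62}, the boundary of a topological manifold has a collar, so the
inclusion of the interior is a homotopy equivalence.

\begin{collarlemma}
If $g$ is tame on a compact manifold with boundary, $\bX$, then $g$ and
$g|_{\inte \bX}$ have the same standard diagram and the same reduced diagram.
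\end{collarlemma}

\begin{proof}
For $t = t_i$, consider the inclusions
$(\inte \bX)_{<t} \subseteq \bX_{<t} \subseteq \bX_t$. The first is a homotopy
equivalence, since $\bX_{<t}$ is open in $\bX$ and is thus a manifold with
interior $(\inte \bX)_{<t}$. The second induces an isomorphism by tameness, since
$\Hg(\bX_{<t})$ is the direct limit of the $\Hg(\bX_s)$ with $s < t$. The same
holds for superlevel sets and for the whole space, and then for the pairs by the
Five Lemma. Inclusion therefore induces an isomorphism of sequences.
\end{proof}

\section{Land and Water}
\label{sec4}

This section proves the main theorem, by comparing an arbitrary compact set with
its complement.

\paragraph{Setting.}
Let $f: \bS \to [0,1]$ be a perfect Morse function. Its only critical points are
the two \emph{poles}, with values $0$ and $1$. For $0 < t < 1$, the \emph{caps}
$\bS_t$, $\bS^t$, $\bS_{<t}$, $\bS^{>t}$ are balls and hence acyclic. Let
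$\bS = \bU \cup \bV$, where $\bU$ and $\bV$ are compact topological
$(n+1)$-manifolds with common boundary $\bM = \bU \cap \bV$.\footnote{This is the
hypothesis as worded in the published version of \cite{EK12}. The preprint says
only that $\bM$ is an $n$-manifold, but its proof also treats the two sides as
manifolds with boundary.}
We assume that $f|_\bM$ is tame. Applying the Five Lemma to the Mayer-Vietoris
sequences of $\bS_t = \bU_t \cup \bV_t$ and of $\bS^t = \bU^t \cup \bV^t$ shows
that $f|_\bU$ and $f|_\bV$ are tame with the same critical values. We use the
same $s_i$ and $t_i$ for all spaces.

\paragraph{Complementary filtrations.}
The next lemma is the heart of the proof.

\begin{complementlemma}
Let $\bK \subseteq \bS$ be compact with $f|_\bK$ tame, and let
$\bW = \bS - \bK$. Then $\rDgm(f|_\bW) = \rDgm(f|_\bK)^T$.
\end{complementlemma}

\begin{proof}
Define two increasing families of subsets of the sphere by setting, for
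$0 \leq i < m$,
\begin{align*}
  \bK(i) &= \bK \cap \bS_{t_i},  & \bK(m) &= \bK, &
     \bK(2m-i) &= \bK \cup \bS^{t_i}, \\
  \bW(i) &= \bW \cap \bS_{<t_i}, & \bW(m) &= \bW, &
     \bW(2m-i) &= \bW \cup \bS^{>t_i}.
\end{align*}
For $t = t_i$, both maps in
\[
  \rH(\bK \cup \bS^t) \longrightarrow \Hg(\bK \cup \bS^t, \bS^t)
                      \longleftarrow \Hg(\bK, \bK^t)
\]
are isomorphisms, the first because the cap is acyclic and the second by
excision. Being induced by inclusions, they commute with lowering $t$ and with
the maps from $\rH(\bK)$. The reduced sequence of $f|_\bK$ is therefore
isomorphic to $\rH(\bK(0)) \to \ldots \to \rH(\bK(2m))$. With open caps, the same
argument identifies the reduced sequence of $f|_\bW$ with
$\rH(\bW(0)) \to \ldots \to \rH(\bW(2m))$.

By De Morgan's laws, $\bS - \bK(i) = \bW(2m-i)$ for all $0 \leq i \leq 2m$. The
Rank Lemma for $\bK(i) \subseteq \bK(j)$ is now exactly condition
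\eqref{eqn:criterion}.
\end{proof}

\begin{landwater}
Let $\bS^{n+1}$ be the union of two compact $(n+1)$-manifolds $\bU$ and $\bV$
that meet in their common boundary, $\bM$, and let $f: \bS^{n+1} \to [0,1]$ be a
perfect Morse function with $f|_\bM$ tame. Then
$\rDgm(f|_\bV) = \rDgm(f|_\bU)^T$.
\end{landwater}

\begin{proof}
Since $\bS - \bU = \inte \bV$, the Collar and Complement Lemmas give
\[
  \rDgm(f|_\bV) = \rDgm(f|_{\inte \bV}) = \rDgm(f|_\bU)^T . \qedhere
\]
\end{proof}

\section{Shore}
\label{sec5}

In this section, $n \geq 1$, and $\bD = \bU \sqcup \bV$ is the disjoint union of
land and water, so that $\Dgm(f|_\bD) = \Dgm(f|_\bU) \sqcup \Dgm(f|_\bV)$. We
express the diagram of the shore in terms of the reduced diagram of $\bD$, which
we compute first.

\paragraph{Cascades.}
Each component of $\bD$ has a \emph{range} $[u,w]$ of function values. As we will
see, it contributes a dot $(u,w)$ to $\Dgm_0(f|_\bD)$, born in the upward and
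dying in the downward sweep. List the ranges that are maximal under inclusion,
without repetition, as $[u_0, w_1], \ldots, [u_\ell, w_{\ell+1}]$. We order them
so that both endpoints increase, which gives $u_0 = 0$ and $w_{\ell+1} = 1$. The
\emph{cascade}, written with superscript $C$, replaces the $\ell+1$ dots
$(u_k, w_{k+1})$ by the $\ell$ dots $(u_1, w_1), \ldots, (u_\ell, w_\ell)$. The
two further dots in the definition of \cite{EK12} lie on the diagonal here and
are ignored.

\begin{cascadelemma}
$\rDgm_0(f|_\bD) = \Dgm_0(f|_\bD)^C$.
\end{cascadelemma}

\begin{proof}
Pick a lowest point in each component. If the range is $[u,w]$, then the point
appears at $u$ in the upward sweep and becomes zero at $w$ in the downward sweep.
The standard sequence in dimension $0$ is the direct sum of the intervals spanned
by these points and of the sequence of kernels of
$\Hg_0(\bD_{t_i}) \to \Hg_0(\bD)$. The kernels consist of reduced classes, so
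they contribute the same dots to both diagrams. It remains to decompose the
reduced part of the span of the points.

Let $x_k$ be one of the points with range $[u_k, w_{k+1}]$. Form a tree from the
path $x_0, \ldots, x_\ell$ by joining every other point, $x$, to an $x_k$ whose
range contains that of $x$. Regard each edge as the difference of its endpoints.
Up to position $m$, the points that have appeared span a subtree containing
$x_0$, and its edges are a basis of the reduced part. After position $m$, the
points that have become zero span a subtree containing $x_\ell$, and the edges
outside this subtree are a basis. Each edge thus spans an interval, which begins
when both endpoints have appeared and ends when both are zero. The edge
$x_k - x_{k-1}$ gives the dot $(u_k, w_k)$, and the edge $x - x_k$ gives the dot
of $x$.
\end{proof}

\begin{generalshore}
Under the hypotheses of the Land and Water Theorem, with $n \geq 1$,
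\begin{align*}
  \Dgm_0(f|_\bM) &= [\Dgm_0(f|_\bU) \sqcup \Dgm_0(f|_\bV)]^C, \\
  \Dgm_p(f|_\bM) &= \Dgm_p(f|_\bU) \sqcup \Dgm_p(f|_\bV)
                    \qquad \text{for } 1 \leq p \leq n-1, \\
  \Dgm_n(f|_\bM) &= [\Dgm_0(f|_\bU) \sqcup \Dgm_0(f|_\bV)]^{CT}.
\end{align*}
\end{generalshore}

\begin{proof}
Write $\mathsf{S}_i^p$, $\mathsf{M}_i^p$, $\mathsf{D}_i^p$ for the
$p$-dimensional groups at position $i$ of the standard sequences of $\bS$, $\bM$,
$\bD$. The Mayer-Vietoris sequence
$\mathsf{S}_i^{p+1} \to \mathsf{M}_i^p \to \mathsf{D}_i^p \to \mathsf{S}_i^p$ is
exact and natural in $i$. Let $0 \leq p \leq n-1$. The first group is zero, so
$\mathsf{M}_i^p$ is the kernel of the last map. This map is the augmentation if
$p = 0$ and $i \leq m$, and it is zero otherwise. Its kernels thus form the
reduced sequence of $\bD$, and $\Dgm_p(f|_\bM) = \rDgm_p(f|_\bD)$.

For $p = n$, we note that $\bS - \bM = \inte \bD$. The Complement and Collar
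Lemmas give $\rDgm_n(f|_\bM) = \rDgm_0(f|_\bD)^T$. Reduced and standard diagrams
agree in positive dimensions, so the Cascade Lemma completes the proof.
\end{proof}

\paragraph{Euclidean case.}
If one component of $\bV$ contains both poles, then the cascade only deletes its
dot, $(0,1)$, and the two theorems above combine to
$\Dgm(f|_\bM) = \Dgm(f|_\bU) \sqcup \Dgm(f|_\bU)^T$. In \cite{EK12}, the
Euclidean statement is reduced to this case by extending the given function to a
perfect Morse function. We can do without the extension. We say that a function
has \emph{no homological critical values} if all inclusions among its sublevel
sets, and all among its superlevel sets, induce isomorphisms.

\begin{euclideanshore}
Let $n \geq 1$, let $\bA \subseteq \bR^{n+1}$ be a compact $(n+1)$-manifold with
boundary, and let $e: \bR^{n+1} \to \bR$ be continuous, without homological
critical values, and tame on $\partial \bA$. Then
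$\Dgm(e|_{\partial \bA}) = \Dgm(e|_\bA) \sqcup \Dgm(e|_\bA)^T$.
\end{euclideanshore}

\begin{proof}
Rescale so that $e(\bA) \subseteq [0,1]$. By compact supports, all strict
sublevel and superlevel sets of $e$ have the homology of $\bR^{n+1}$. We use them
as the open caps of $\bS = \bR^{n+1} \cup \{\infty\}$, and we use their
complements as the closed caps. Thus $\infty$ counts as a point of every closed
sublevel and superlevel set. The closed caps are acyclic by \eqref{eqn:duality}.
Section \ref{sec4} used only that the caps are nested, complementary and acyclic,
so $e|_\bA$ is tame and the Complement Lemma applies. We apply it to
$\bA \cup \{\infty\}$ and to $\partial \bA \cup \{\infty\}$, whose reduced
sequences are the standard sequences of $\bA$ and $\partial \bA$. Writing
$\bB = \bR^{n+1} - \bA$, we get
\[
  \Dgm(e|_\bA)^T = \rDgm(e|_\bB), \qquad
  \Dgm(e|_{\partial \bA})^T = \rDgm(e|_{\inte \bA \,\sqcup\, \bB}).
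\]
No open cap is empty, so $e$ is unbounded in both directions. Since the outside
of a large ball is connected, $\bB$ contains a path from a point $y$ with
$e(y) < 0$ to a point with value above $1$. The class of $y$ is present at all
positions up to $m$ and is zero afterwards. For $\bB$ as well as for
$\inte \bA \sqcup \bB$, the reduced sequence is therefore the standard sequence
modulo this class. The quotient affects only the summand of $\bB$, so
\[
  \Dgm(e|_{\partial \bA})^T
    = \Dgm(e|_{\inte \bA}) \sqcup \rDgm(e|_\bB)
    = \Dgm(e|_\bA) \sqcup \Dgm(e|_\bA)^T ,
\]
using the Collar Lemma in the last step. Reflecting both sides gives the claim.
\end{proof}

\section{Discussion}
\label{sec6}

Edelsbrunner and Kerber point out that their relations between Betti numbers,
which involve one level at a time, do not suffice to prove the theorems. The Rank
Lemma shows that the relations for two levels at a time do, once both sweeps take
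place inside the sphere. A count gives the equality of the diagrams but does not
say which cycle of the water links a given cycle of the land. For that
information one still needs a pairing, such as the one in \cite{EK12}.

The function enters the Complement Lemma only through the acyclicity of its caps.
For an arbitrary function on the sphere, the families $\bK(i)$ and $\bW(i)$ remain
complementary, but their second halves differ from the downward sweeps by the
homology of the caps. This may be a starting point for the question, raised in
\cite{EK12}, of how far the theorems can fail when the function is not perfect.

\begin{thebibliography}{99}
\small

\bibitem{BP17}
S. Basu and L. Parida.
Spectral sequences, exact couples and persistent homology of filtrations.
\emph{Expo. Math.} {\bf 35} (2017), 119--132.

\bibitem{BGHMR21}
B. Bleile, A. Garin, T. Heiss, K. Maggs and V. Robins.
The persistent homology of dual digital image constructions.
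arXiv:2102.11397, 2021.

\bibitem{Bre93}
G. E. Bredon.
\emph{Topology and Geometry.} Springer, New York, 1993.

\bibitem{Bro62}
M. Brown.
Locally flat imbeddings of topological manifolds.
\emph{Ann. of Math.} {\bf 75} (1962), 331--341.

\bibitem{BDD10}
D. Burghelea, T. K. Dey and D. Du.
Defining and computing topological persistence for 1-cocycles.
arXiv:1012.3763, 2010.

\bibitem{CEH09}
D. Cohen-Steiner, H. Edelsbrunner and J. Harer.
Extending persistence using Poincar\'e and Lefschetz duality.
\emph{Found. Comput. Math.} {\bf 9} (2009), 79--103.

\bibitem{EH10}
H. Edelsbrunner and J. L. Harer.
\emph{Computational Topology. An Introduction.}
Amer. Math. Soc., Providence, 2010.

\bibitem{EK12}
H. Edelsbrunner and M. Kerber.
Alexander duality for functions: the persistent behavior of land and water and
shore. In \emph{Proc. 28th Ann. Sympos. Comput. Geom.}, 2012, 249--258.
Preprint arXiv:1109.5052, 2011.

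\bibitem{ES52}
S. Eilenberg and N. Steenrod.
\emph{Foundations of Algebraic Topology.} Princeton Univ. Press, 1952.

\bibitem{JRT26}
Y. J. Jiang, V. Robins and K. Turner.
Computing extended persistent homology of radial distance filtrations of
Euclidean shapes. arXiv:2608.11963, 2026.

\bibitem{Kal13}
S. Kali\v{s}nik.
Alexander duality for parametrized homology. arXiv:1303.1591, 2013.

\bibitem{LR25}
F. Lenzen and L. Renkin.
Persistent cycle representatives and generalized landscapes for codimension 1
persistent homology. arXiv:2512.09668, 2025.

\bibitem{Mas78}
W. S. Massey.
\emph{Homology and Cohomology Theory.} Marcel Dekker, New York, 1978.

\bibitem{TRM22}
K. Turner, V. Robins and J. Morgan.
The extended persistent homology transform of manifolds with boundary.
arXiv:2208.14583, 2022.

\end{thebibliography}

\end{document}
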